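\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,dsfont}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{example}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathds{1}}
\newcommand{\R}{\mathds{R}}
\newcommand{\N}{\mathds{N}}
\newcommand{\Ex}{\mathds{E}}
\newcommand{\Pb}{\mathds{P}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Lumer--Phillips theorem for transition semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
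For a Polish space $E$, we characterize the generators of those positive transition semigroups on $C_b(E)$ that belong to a c\`adl\`ag, possibly explosive, Markov process with compact containment. The conditions are those of Lumer and Phillips, one local a priori estimate for $1-A$, and a bound on the Laplace transform of the lifetime that is void in the conservative case. This answers a question of Kunze for these semigroups. A pointwise version of the estimate decides whether a (strong) Feller resolvent on $E$ has a c\`adl\`ag process, as asked by Beznea and R\"ockner.

A second criterion, which is only sufficient, needs no positivity. It shows that a realization of an elliptic operator with unbounded coefficients on an arbitrary open set generates a transition semigroup if and only if it is bi-closed and $m$-dissipative.

Counterexamples show that our additional conditions cannot be omitted and that, unlike the classical theorem, no characterization can be invariant under time changes.
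\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Generation of transition semigroups}

The Lumer--Phillips theorem \cite{lp61} reduces the well-posedness of an evolution equation to two facts about a stationary problem: an a priori estimate, and solvability for one value of the spectral parameter. It concerns strongly continuous semigroups. It therefore misses the transition semigroups of Markov processes on the space $C_b(E)$ of bounded continuous functions, whose orbits are usually continuous only for locally uniform convergence.

Hille--Yosida theorems for such semigroups exist \cite{cerrai,kuehnemund,k09,kraaij}, but they require equicontinuity of all powers of the resolvent. Kunze \cite[Problem~3]{opso} asked for a theorem of Lumer--Phillips type instead. He regards finding its form as part of the problem, ranks usability above generality, and suggests positivity of the resolvent as a possible extra assumption.

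The classical conditions alone are not enough, even if the resolvent is positive and strong Feller. The process behind the resolvent may reach infinity at a deterministic time. This makes the semigroup discontinuous, while the resolvent, being an average over time, remains continuous.

\subsection*{Theoretical contributions}

We add the following local form of dissipativity: for every compact $K\subseteq E$ and every $\eps>0$ there is a compact $L\subseteq E$ such that
\begin{equation}\label{eq.local}
 \sup_K|u|\le\sup_L|u-Au|+\eps\sup_E|u|\qquad\text{for all }u\in D(A).
\end{equation}
Suppose that $A\one=0$. Then the classical conditions and \eqref{eq.local} hold if and only if $A$ generates a transition semigroup that belongs to a c\`adl\`ag Markov process with compact containment (Corollary~\ref{c.conservative}).

Our main result, Theorem~\ref{t.main}, also allows killing and explosion. The last term in \eqref{eq.local} then carries a weight, and one more condition appears. It rests on a zero--one law (Lemma~\ref{l.zeroone}): with $\lambda=1+is$, the number
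\[
 \sup_{x\in E}\ \inf_{s\in\R}\ \big|1-\lambda(\lambda-A)^{-1}\one(x)\big|
\]
is $0$ if $A$ is a generator and $1$ if it is not. Compact containment is automatic if $E$ is locally compact and $D(A)$ contains cut-off functions (Proposition~\ref{p.automatic}).

The same method gives necessary and sufficient conditions for a resolvent on $C_b(E)$ to have a c\`adl\`ag strong Markov process (Corollary~\ref{c.br}). For strong Feller resolvents, the search for such conditions is stated as an open question in the introduction of \cite{br11}.

We do not characterize \emph{all} transition semigroups. For those that are not positive, or that have no process with compact containment, we only have the sufficient criterion of Theorem~\ref{t.signed}.

\subsection*{An application}

Let $A$ be a realization in $C_b(\Omega)$ of a second order elliptic operator on an open set $\Omega\subseteq\R^d$. We put no growth restriction on the coefficients, and the boundary conditions may be nonlocal or destroy positivity. Theorem~\ref{t.elliptic} shows that the classical conditions, with the natural notion of closedness, characterize the generators among all such $A$. No parabolic estimate is used. Particular realizations were treated in \cite{mpw02,akk16,bdgk}.

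\subsection*{Related literature}

The closest earlier results are due to Budde and Wegner \cite{bw22} and to Kruse and Seifert \cite{ks22}; both build on \cite{aj16}. They assume $p(\lambda u-Au)\ge\lambda p(u)$ for all $\lambda>0$ and all $p$ in a system of seminorms. In \cite{bw22} the system generates the compact-open topology, which excludes the heat semigroup on $C_b(\R^d)$. In \cite{ks22} it may generate the strict topology, and the result is offered as an answer to Kunze's question. However, dissipativity then depends on the system, which has to be found first, and the 2024 list \cite{opso} still records the problem as unsolved. In contrast, \eqref{eq.local} involves only suprema over sets and one value of $\lambda$.

Beznea, C\^impean and R\"ockner \cite{bcr22} showed that even a strong Feller transition semigroup need not have a c\`adl\`ag process. Path regularity has long been linked with the tightness of capacities and with excessive functions having compact level sets \cite{lr92,bb05,br11}. Our estimate is a form of this tightness that can be read off from the generator. The proofs use the approximation of hitting times by killing, which goes back to Hunt \cite{hunt}, the classical regularization of paths by supermartingales, and a semicontinuity argument from \cite{bdgk,sch98}.

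\subsection*{Organization of the article}

Section~\ref{s.prelim} fixes the terminology and constructs a semigroup from a tight resolvent. Section~\ref{s.process} relates local dissipativity to Markov processes. The main theorem is proved in Section~\ref{s.main}, and the criterion without positivity in Section~\ref{s.signed}. Section~\ref{s.counter} contains the counterexamples and Section~\ref{s.application} the application.

\section{Preliminaries on transition semigroups and resolvents}\label{s.prelim}

Let $E$ be a Polish space with a fixed complete metric. Functions are real-valued unless stated otherwise. We write $\|f\|_K=\sup_K|f|$ and $\|f\|=\|f\|_E$. \emph{Locally uniformly} means uniformly on compact sets. A subspace of $C_b(E)$ is called \emph{dense} if no nonzero finite signed measure annihilates it. This is density in the strict topology, not in norm.

A bounded operator $T$ on $C_b(E)$ is a \emph{kernel operator} if $Tf(x)=\int f(y)\,T(x,\ud y)$ for finite signed measures $T(x,\cdot)$. We then apply $T$, and the kernel $|T|$ of total variations, also to Borel functions. A bounded operator is a kernel operator if and only if $Tf_n\to0$ pointwise whenever $f_n\downarrow0$ \cite[Thm.~7.10.1]{bogachev}. In this case the measures $|T|(x,\cdot)$, with $x$ in a compact set, are uniformly tight by Prokhorov's theorem \cite[Thm.~8.6.2]{bogachev}. By this and Dini's theorem, the kernel operators are exactly the bounded operators that preserve locally uniform convergence of bounded sequences. They form a norm closed algebra.

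A \emph{transition semigroup} is a semigroup $(T(t))_{t\ge0}$ of contractive kernel operators, with $T(0)=I$, such that $(t,x)\mapsto T(t)f(x)$ is continuous on $[0,\infty)\times E$ for all $f\in C_b(E)$. By the above, this is the notion used in \cite[Problem~3]{opso}. Its \emph{generator} is the operator $A$ determined by
\[
 (\lambda-A)^{-1}f(x)=\int_0^\infty e^{-\lambda t}T(t)f(x)\,\ud t\qquad(\lambda>0);
\]
see \cite[Thm.~2.10]{k09} for its description as a derivative.

A \emph{contractive resolvent} is a family $(R(\lambda))_{\lambda>0}$ of operators on $C_b(E)$ that satisfies the resolvent identity and $\|\lambda R(\lambda)\|\le1$. We abbreviate $R=R(1)$. We write $D$ for the common range of the $R(\lambda)$ and $X_0$ for its norm closure. The series $R(\lambda)=\sum_{k\ge0}(\mu-\lambda)^kR(\mu)^{k+1}$, valid for $|\lambda-\mu|<\mu$, extends the family holomorphically to $\re\lambda>0$, acting on complex functions, with $\|R(\lambda)\|\le1/\re\lambda$. It also shows that all $R(\lambda)$ are kernel operators if $R$ is one. By the Hille--Yosida theorem, $R(\lambda)|_{X_0}$ is the Laplace transform of a strongly continuous contraction semigroup $S$ on $X_0$, and
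\begin{equation}\label{eq.euler}
 S(t)u=\lim_{n\to\infty}\big(\tfrac ntR(\tfrac nt)\big)^nu\qquad(u\in X_0,\ t>0);
\end{equation}
see \cite[Thm.~II.3.5, Cor.~III.5.5]{en}.

An operator $A$ is \emph{dissipative} if $\lambda\|u\|\le\|\lambda u-Au\|$ for all $u\in D(A)$ and $\lambda>0$. It is \emph{dispersive} if $\lambda\|u^+\|\le\|(\lambda u-Au)^+\|$ for all such $u$ and $\lambda$; this implies dissipativity. If $A$ is dissipative and $1-A$ is surjective, then $R(\lambda)=(\lambda-A)^{-1}$ is a contractive resolvent \cite[Prop.~II.3.14]{en}, and it is positive if and only if $A$ is dispersive. The generator of a transition semigroup is densely defined and dissipative, and $1-A$ is surjective.

From now on, $\cK$ denotes either the family $\cK_c$ of all compact subsets of $E$ or the family $\cK_p$ of all singletons. The next result is a Hille--Yosida type statement; most of our work will go into verifying its assumption.

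\begin{prop}\label{p.construct}
Let $(R(\lambda))$ be a contractive resolvent of kernel operators with dense range $D$. Let $\psi\in C_b(E)$ satisfy $0<\psi\le1$ and $D\subseteq\psi C_b(E)$. Assume that for all $K\in\cK$ and $\eps>0$ there is a compact set $L$ with
\begin{equation}\label{eq.tight}
 \big|(\lambda R(\lambda))^n\big|(\psi\one_{E\setminus L})\le\eps\Big(\frac{\lambda}{\lambda-1}\Big)^n\quad\text{on }K\qquad(\lambda>1,\ n\ge2).
\end{equation}
Then there is a jointly measurable semigroup $(P_t)_{t\ge0}$ of Borel kernels of total variation at most $1$, positive if the resolvent is, such that:
\begin{enumerate}[\upshape(i)]
\item $P_0=I$, $P_t=S(t)$ on $X_0$, and $P$ has Laplace transform $R(\lambda)$;
\item $|P_t|(\psi\one_{E\setminus L})\le\eps e^t$ on $K$, for $K,\eps,L$ as in \eqref{eq.tight};
\item $(nR(n))^2f\to f$ pointwise for every $f\in\psi C_b(E)$;
\item if $\cK=\cK_c$, then $(t,x)\mapsto P_tf(x)$ is continuous on $[0,\infty)\times E$ for every $f\in\psi C_b(E)$.
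\end{enumerate}
In particular, $P$ is a transition semigroup if $\cK=\cK_c$ and $\psi=\one$.
\end{prop}

\begin{proof}
We first record a compactness principle. Let $m_n$ be measures with $|m_n|(E)\le1$ such that the measures $\psi|m_n|$ are uniformly tight and $\int u\,\ud m_n$ converges for every $u\in D$. Then there is a measure $m$ with $|m|(E)\le1$ and $\int f\,\ud m_n\to\int f\,\ud m$ for all $f\in\psi C_b(E)$. Moreover, $\int_U\psi\,\ud|m|\le\liminf\int_U\psi\,\ud|m_n|$ for open $U$.

Indeed, every subsequence has a further subsequence along which $\psi m_n^\pm$ converge weakly, say to $\psi m^\pm$. Testing with $\one\wedge k\psi\in\psi C_b(E)$ and letting $k\to\infty$ gives $m^+(E)+m^-(E)\le1$. The finite measure $m=m^+-m^-$ is determined by its values on $D$, so it does not depend on the subsequence. The inequality follows from the portmanteau theorem.

For $t>0$, apply this principle to $m_n=(\frac ntR(\frac nt))^n(x,\cdot)$, using \eqref{eq.euler} and \eqref{eq.tight}, and call the limit $P_t(x,\cdot)$. For $t=0$, apply it to $m_n=(nR(n))^2(x,\cdot)$; the limit agrees with $\delta_x$ on $D$ and hence equals $\delta_x$. This yields (ii), (iii) and $P_t=S(t)$ on $X_0$.

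For $f\in\psi C_b(E)$, the function $P_tf(x)$ is a pointwise limit of continuous functions on $(0,\infty)\times E$. A monotone class argument gives joint measurability for all bounded Borel $f$. The kernels $P_sP_t$ and $P_{s+t}$ agree on $D$, and so do $\int_0^\infty e^{-\lambda t}P_t\,\ud t$ and $R(\lambda)$. By density they are equal.

Finally, let $\cK=\cK_c$ and $(t_n,x_n)\to(t,x)$. By (ii), the principle applies to $m_n=P_{t_n}(x_n,\cdot)$. Since $S(t_n)u(x_n)\to S(t)u(x)$ for $u\in D$, the limit is $P_t(x,\cdot)$. This proves (iv).
\end{proof}

\section{Local dissipativity and Markov processes}\label{s.process}

In this section and the next, the resolvent is positive, and we put
\[
 \varphi:=R\one .
\]
Then $|Rf|\le\|f\|\varphi$ and $\varphi\le1$. If $D$ is dense, it follows that $\varphi>0$ everywhere and $D\subseteq\varphi C_b(E)$. We work with a sequential form of local dissipativity.

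\begin{hyp}\label{h.main}
Let $(R(\lambda))$ be a positive contractive resolvent and let $\psi\in\{\varphi,\one\}$. We assume:
\begin{enumerate}[(A)]
\item $D$ is dense.
\item If $f_n\in C_b(E)$ tend to $0$ locally uniformly and $|Rf_n|\le\psi$ for all $n$, then $\|Rf_n\|_K\to0$ for every $K\in\cK$.
\end{enumerate}
\end{hyp}

The sequence $(f_n)$ in (B) need not be bounded. This is essential: it allows us to test (B) with arbitrarily strong absorption outside a given set.

\begin{lem}\label{l.excessive}
Under Hypothesis~\ref{h.main}, the assumptions of Proposition~\ref{p.construct} hold. Moreover, for $K\in\cK$ and $\eps>0$ there are a compact set $L$ and a Borel function $h\colon E\to[0,\infty]$ such that
\[
 h\le\eps\text{ on }K,\qquad h\ge\psi\text{ on }E\setminus L,\qquad e^{-t}P_th\le h\quad(t\ge0).
\]
\end{lem}

\begin{proof}
If $\one\ge f_n\downarrow0$, then $f_n\to0$ locally uniformly by Dini's theorem, and $|Rf_n|\le\varphi\le\psi$. By (B), $R$ is a kernel operator. Note also that $cR(1+c)\psi\le\psi$ for all $c>0$; for $\psi=\varphi$ this follows from the resolvent identity.

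\emph{Step 1: absorption.} Let $0\le V\in C_b(E)$ and $c>\|V\|$. The map
\[
 \Phi_V(u)=R(1+c)\big((c-V)u+V\psi\big)
\]
is an order preserving strict contraction of $C_b(E)$, and it leaves the order interval $[0,\psi]$ invariant. By the resolvent identity, its fixed point $h_V\in[0,\psi]$ is the unique solution of
\begin{equation}\label{eq.hv}
 h_V=R\big(V(\psi-h_V)\big),
\end{equation}
so it does not depend on $c$. If $V\le V'$ and $c>\|V'\|$, then $\Phi_V\le\Phi_{V'}$ on $[0,\psi]$. Hence $h_V\le h_{V'}$.

For a nonempty open set $G$, put $\rho=\dist(\cdot,G)\wedge1$ and $h^G=\sup_nh_{n\rho}$. By \eqref{eq.hv},
\[
 nR\big(\rho(\psi-h^G)\big)\le h_{n\rho}\le1\qquad(n\in\N).
\]
Thus $h^G=\psi$ on $E\setminus\overline G$, except on a Borel set $N$ with $R\one_N=0$.

\emph{Step 2: choice of $L$.} Fix a dense sequence in $E$, and let $G_{k,j}$ be the union of the open balls of radius $1/k$ around its first $j$ points. We claim that $\|h^{G_{k,j}}\|_K\to0$ as $j\to\infty$, for each $k$. Otherwise there are $\delta>0$ and, for infinitely many $j$, functions $V_j\ge0$ vanishing on $G_{k,j}$ with $\|h_{V_j}\|_K\ge\delta$. Every compact set lies in $G_{k,j}$ for large $j$, so $V_j(\psi-h_{V_j})\to0$ locally uniformly. By \eqref{eq.hv}, this contradicts (B).

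Choose $G_k=G_{k,j_k}$ with $\|h^{G_k}\|_K\le\eps2^{-k}$, and put
\[
 L=\bigcap_{k\ge1}\overline{G_k},\qquad h=\sum_{k\ge1}h^{G_k}.
\]
The set $L$ is closed and totally bounded, hence compact. We have $h\le\eps$ on $K$, and $h\ge\psi\one_{E\setminus L}$ outside a set $N$ with $R\one_N=0$. Moreover, $h$ is the limit of an increasing sequence $Rg_n$ with $0\le g_n\in C_b(E)$.

\emph{Step 3: tightness.} For $\lambda>1$ we have $(\lambda-1)R(\lambda)Rg_n\le Rg_n$, and therefore $(\lambda-1)R(\lambda)h\le h$. Since also $R(\lambda)\one_N=0$, we obtain
\[
 (\lambda R(\lambda))^n(\psi\one_{E\setminus L})\le(\lambda R(\lambda))^nh\le\Big(\frac\lambda{\lambda-1}\Big)^nh\quad\text{on }E.
\]
This proves \eqref{eq.tight}. Now let $y\notin L$ and pick $f\in C_b(E)$ with $0\le f\le\one_{E\setminus L}$ and $f(y)=1$. The last display with $n=2$ and Proposition~\ref{p.construct}(iii), applied to $\psi f$, give $\psi(y)\le h(y)$. Finally, $e^{-t}P_tRg_n=\int_t^\infty e^{-s}P_sg_n\,\ud s\le Rg_n$, whence $e^{-t}P_th\le h$.
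\end{proof}

Adjoin an isolated point $\Delta$ to $E$, and extend functions by $0$ at $\Delta$. A \emph{process associated with} $(R(\lambda))$ is a Markov process $(X_t,\Pb_x)$ with a Borel transition function and $\Pb_x(X_0=x)=1$ for all $x\in E$, which has the following two properties. First, its paths are right continuous, lie in $E$ on an interval $[0,\zeta)$, have left limits in $E$ on $(0,\zeta)$, and equal $\Delta$ on $[\zeta,\infty)$. Second,
\[
 R(\lambda)f(x)=\Ex_x\int_0^\zeta e^{-\lambda t}f(X_t)\,\ud t\qquad(f\in C_b(E),\ \lambda>0).
\]
Since the resolvent preserves $C_b(E)$, such a process is strong Markov \cite[Thm.~I.8.11]{bg68}. If the resolvent belongs to a transition semigroup $T$, then $T(t)f(x)=\Ex_xf(X_t)$ by uniqueness of Laplace transforms.

For a closed set $L\subseteq E$ and a random time $\sigma$, let
\[
 \tau_L=\inf\{t\ge0:X_t\in E\setminus L\},\qquad Z(\sigma)=\int_\sigma^\infty e^{-t}\one_{\{t<\zeta\}}\,\ud t .
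\]
We say that the process has \emph{compact containment on $\cK$} if for all $K\in\cK$ and $\eps>0$ there is a compact $L$ with
\begin{equation}\label{eq.cc}
 \Ex_xZ(\tau_L)\le\eps\qquad(x\in K).
\end{equation}
Thus the process has little time left to live once it leaves $L$. If no family is named, we mean $\cK_c$. For $\zeta=\infty$, condition \eqref{eq.cc} reads $\Ex_xe^{-\tau_L}\le\eps$, which is the usual compact containment condition \cite[Ch.~3]{ek}.

\begin{thm}\label{t.process}
For a positive contractive resolvent, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item There is an associated process with compact containment on $\cK$.
\item $D$ is dense, and for all $K\in\cK$ and $\eps>0$ there is a compact $L$ with
\[
 \|Rf\|_K\le\|f\|_L+\eps\|Rf/\varphi\|\qquad(f\in C_b(E)).
\]
\item Hypothesis~\ref{h.main} holds with $\psi=\varphi$.
\end{enumerate}
\end{thm}

\begin{proof}
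(i) $\Rightarrow$ (ii). By right continuity, $\lambda R(\lambda)f\to f$ boundedly and pointwise as $\lambda\to\infty$, so $D$ is dense. For closed $L$, stop the bounded right continuous martingale $e^{-t}Rf(X_t)+\int_0^te^{-s}f(X_s)\,\ud s$ at $\tau=\tau_L$. This gives
\[
 Rf(x)=\Ex_x\int_0^\tau e^{-s}f(X_s)\,\ud s+\Ex_x\big[e^{-\tau}Rf(X_\tau)\big].
\]
The case $f=\one$ shows that $\Ex_x[e^{-\tau}\varphi(X_\tau)]=\Ex_xZ(\tau)$. Consequently,
\begin{equation}\label{eq.dynkin}
 |Rf(x)|\le\|f\|_L+\|Rf/\varphi\|\,\Ex_xZ(\tau_L),
\end{equation}
and (ii) follows. The implication (ii) $\Rightarrow$ (iii) is immediate.

(iii) $\Rightarrow$ (i). Let $P$ be the semigroup provided by Lemma~\ref{l.excessive}, made Markovian by sending the missing mass to the absorbing state $\Delta$. Fix $x\in E$. Kolmogorov's extension theorem gives a Markov process $(Y_t)_{t\ge0}$ with $Y_0=x$ and transition function $P$. Let $Q$ be the set of nonnegative dyadic rationals, put $\zeta=\inf\{q\in Q:Y_q=\Delta\}$, and define $Z$ with this $\zeta$. Almost surely, $Y_q=\Delta$ for all $q\in Q$ with $q>\zeta$. We have $\Pb(\zeta>t)=P_t\one(x)$ for all but countably many $t$, so $\Ex Z(0)=\varphi(x)$. By the Markov property,
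\[
 \Ex[Z(q)\mid Y_r,\ r\le q]=e^{-q}\varphi(Y_q)\qquad(q\in Q).
\]

Let $x\in K\in\cK$, and take $L$ and $h$ from Lemma~\ref{l.excessive}. Let $\sigma_m$ be the first $q\in2^{-m}\N_0$ with $Y_q\in E\setminus L$. As $e^{-q}h(Y_q)$ is a nonnegative supermartingale,
\[
 \Ex Z(\sigma_m)=\Ex\big[e^{-\sigma_m}\varphi(Y_{\sigma_m});\sigma_m<\infty\big]\le\Ex\big[e^{-\sigma_m}h(Y_{\sigma_m});\sigma_m<\infty\big]\le h(x).
\]
The times $\sigma_m$ decrease to $\sigma_L=\inf\{q\in Q:Y_q\in E\setminus L\}$. Hence
\begin{equation}\label{eq.sigma}
 \Ex Z(\sigma_L)\le\eps .
\end{equation}
Taking $\eps=2^{-j}$, we find compact sets $L_j$ with $Z(\sigma_{L_j})\to0$ almost surely. So, almost surely, the set $\{Y_q:q\in Q,\ q\le t\}$ is relatively compact in $E$ for every $t<\zeta$.

The dense space $D$ separates points. Since $E\times E$ is second countable, countably many functions $u_k=Rf_k$ with $f_k\ge0$ already do so. Almost surely, all the bounded supermartingales $e^{-q}u_k(Y_q)$ have one-sided limits along $Q$ at all times. By relative compactness, $(Y_q)$ has one-sided limits in $E$ at all $t<\zeta$. Put $X_t=\lim_{q\downarrow t,\,q>t}Y_q$ for $t<\zeta$ and $X_t=\Delta$ for $t\ge\zeta$. These paths have the required regularity.

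For $u\in D$ and a Borel set $B\subseteq E\cup\{\Delta\}$,
\[
 \Ex[\one_B(Y_t)u(X_t)]=\lim_{q\downarrow t}\Ex\big[\one_B(Y_t)\,(S(q-t)u)(Y_t)\big]=\Ex[\one_B(Y_t)u(Y_t)].
\]
Since $D$ is dense, $(Y_t,X_t)$ has the same law as $(Y_t,Y_t)$. Thus $X$ is a modification of $Y$, and the laws of $X$, for $x\in E$, form an associated process. As $E\setminus L$ is open, $\tau_L=\sigma_L$ almost surely. So \eqref{eq.sigma} is \eqref{eq.cc}.
\end{proof}

For $\cK=\cK_p$ the containment condition is automatic, and we obtain the following answer to the question in \cite{br11}. It covers every strong Feller sub-Markovian resolvent on a Polish space.

\begin{cor}\label{c.br}
A positive contractive resolvent on $C_b(E)$ has an associated process if and only if its range is dense and $Rf_n\to0$ pointwise whenever $f_n\in C_b(E)$ tend to $0$ locally uniformly and $|Rf_n|\le R\one$ for all $n$.
\end{cor}

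\begin{proof}
Sufficiency is Theorem~\ref{t.process} for $\cK_p$. Conversely, the proofs of density and of \eqref{eq.dynkin} did not use containment. Apply \eqref{eq.dynkin} to $f_n$ and the closed set $L_n=\{|f_n|\le\delta\}$. For $t<\zeta$, the range of a path on $[0,t]$ is relatively compact and hence lies in $L_n$ for large $n$. Therefore $Z(\tau_{L_n})\to0$, and $\limsup|Rf_n(x)|\le\delta$ by dominated convergence.
\end{proof}

\section{The Lumer--Phillips theorem}\label{s.main}

In the next two lemmas we assume Hypothesis~\ref{h.main} with $\cK=\cK_c$ and $\psi=\varphi$. By Proposition~\ref{p.construct}, $P_tf(x)$ is jointly continuous for $f\in\varphi C_b(E)$. It remains to decide when this extends to all of $C_b(E)$.

For $0\le f\in C_b(E)$, the function $P_tf(x)=\sup_kP_t(f\wedge k\varphi)(x)$ is lower semicontinuous in $(t,x)$. In particular, this holds for the mass
\[
 M(t,x):=P_t\one(x).
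\]
As $M(\cdot,x)$ is decreasing, it is therefore right continuous, and $M(0,x)=1$. Hence $M(t,x)=\pi_x((t,\infty])$ for a probability measure $\pi_x$ on $(0,\infty]$, the law of the lifetime. For $\re\lambda>0$ we have
\begin{equation}\label{eq.w}
 w_\lambda(x):=1-\lambda R(\lambda)\one(x)=\int_{(0,\infty)}e^{-\lambda t}\,\pi_x(\ud t).
\end{equation}

The proof of the first lemma adapts the semicontinuity argument of \cite[Lem.~4.2, Thm.~4.3]{bdgk}, which builds on \cite{sch98}.

\begin{lem}\label{l.atoms}
$P$ is a transition semigroup if and only if no $\pi_x$ has an atom in $(0,\infty)$.
\end{lem}

\begin{proof}
Necessity is clear. For the converse, we first show that $M$ is continuous. If it is not, lower semicontinuity gives $(t_n,x_n)\to(t,x)$ and $\eps>0$ with $M(t_n,x_n)\ge M(t,x)+2\eps$ for all $n$. Since $M\le1$, we have $t>0$. Choose $\delta\in(0,t)$ with $M(t-\delta,x)\le M(t,x)+\eps$. If $s\in[t-\delta,t)$ and $n$ is so large that $t_n>s$, then
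\[
 M(s,x_n)\ge M(t_n,x_n)\ge M(s,x)+\eps .
\]
For all other $s$ we still have $\liminf M(s,x_n)\ge M(s,x)$. Since $\varphi=\int_0^\infty e^{-s}M(s,\cdot)\,\ud s$, Fatou's lemma yields $\liminf\varphi(x_n)>\varphi(x)$. This is impossible, because $\varphi$ is continuous.

Now let $f\in C_b(E)$ with $0\le f\le1$. The functions $P_tf(x)$ and $P_t(\one-f)(x)$ are lower semicontinuous in $(t,x)$ and have the continuous sum $M$. So both are continuous.
\end{proof}

A single atom may be tiny, and its contribution to \eqref{eq.w} may be cancelled at any given frequency. The next lemma shows that one atom forces others of nearly full mass, which cannot be cancelled. Put
\[
 \kappa:=\sup_{x\in E}\ \inf_{s\in\R}|w_{1+is}(x)| .
\]

\begin{lem}\label{l.zeroone}
If no $\pi_x$ has an atom in $(0,\infty)$, then $\kappa=0$. Otherwise $\kappa=1$.
\end{lem}

\begin{proof}
By Wiener's lemma, the Fourier transform of a finite measure without atoms has quadratic mean zero. Applied to $e^{-t}\pi_x(\ud t)$, this gives the first claim.

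Clearly $\kappa\le1$. Assume that $\kappa<1$; we show that $a(t,x):=\pi_x(\{t\})$ vanishes for all $t\in(0,\infty)$ and $x\in E$. Choose $\delta\in(0,1)$ with $e^{-\delta}(1-\delta)-\delta>\kappa$. If we had $a(r,y)>1-\delta$ for some $r\le\delta$ and some $y$, then \eqref{eq.w} would give $|w_{1+is}(y)|\ge e^{-\delta}(1-\delta)-\delta$ for all $s$, contradicting the definition of $\kappa$. Therefore
\begin{equation}\label{eq.smallatoms}
 a(r,y)\le1-\delta\qquad(0<r\le\delta,\ y\in E).
\end{equation}

Fix $t>0$, $x\in E$ and $\eta,\eps>0$. By Proposition~\ref{p.construct}(ii), there is a compact $L$ with $P_s(\varphi\one_{E\setminus L})(x)\le\eps e^t$ for all $s\le t$. Since $\varphi\ge(1-e^{-\eta})M(\eta,\cdot)$, we get for $s<t$
\begin{align*}
 P_s(x,E\setminus L)&\le P_s\big(\one-M(\eta,\cdot)\big)(x)+P_s\big(M(\eta,\cdot)\one_{E\setminus L}\big)(x)\\
 &\le M(s,x)-M(t+\eta,x)+\frac{\eps e^t}{1-e^{-\eta}} .
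\end{align*}
The semigroup law gives $M(r,x)=P_s(M(r-s,\cdot))(x)$ for $r\ge s$. Comparing the jumps at $r=t$, we find $a(t,x)=P_s(a(t-s,\cdot))(x)$. Split this integral over $L$ and $E\setminus L$, and use $a\le1-M$ and \eqref{eq.smallatoms}. For $0<t-s\le\delta$ this yields
\[
 a(t,x)\le\|\one-M(t-s,\cdot)\|_L+(1-\delta)P_s(x,E\setminus L).
\]
As $s\uparrow t$, the upper semicontinuous functions $\one-M(t-s,\cdot)$ decrease to $0$. By Dini's theorem they do so uniformly on $L$. Hence
\[
 a(t,x)\le(1-\delta)\Big(M(t-,x)-M(t+\eta,x)+\frac{\eps e^t}{1-e^{-\eta}}\Big).
\]
Let $\eps\to0$ and then $\eta\to0$. By right continuity, $a(t,x)\le(1-\delta)a(t,x)$, so $a(t,x)=0$.
\end{proof}

We have now assembled everything needed for the main theorem.

\begin{thm}\label{t.main}
Let $A$ be a linear operator on $C_b(E)$. Then $A$ generates a positive transition semigroup that has an associated process with compact containment if and only if the following conditions hold.
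\begin{enumerate}[\upshape(LP1),leftmargin=4em]
\item $D(A)$ is dense.
\item $A$ is dispersive.
\item $1-A$ is surjective.
\item Let $\varphi=(1-A)^{-1}\one$. For every compact $K$ and every $\eps>0$ there is a compact $L$ such that
\[
 \|u\|_K\le\|u-Au\|_L+\eps\|u/\varphi\|\qquad(u\in D(A)).
\]
\item There is $\theta<1$ such that for every $x\in E$ some $\lambda\in1+i\R$ satisfies $|1-\lambda(\lambda-A)^{-1}\one(x)|\le\theta$.
\end{enumerate}
If {\upshape(LP1)--(LP4)} hold and {\upshape(LP5)} fails, then $A$ does not generate any transition semigroup.
\end{thm}

\begin{proof}
Conditions (LP2) and (LP3) say that $A$ has a positive contractive resolvent, and they hold for the generator of any positive transition semigroup. Given them, Theorem~\ref{t.process} shows that (LP1) and (LP4) together are equivalent to the existence of an associated process with compact containment.

Assume (LP1)--(LP4). If $A$ generates a transition semigroup $T$, then $T(t)=S(t)=P_t$ on $D(A)$ by uniqueness of Laplace transforms, so $T=P$ by density. Thus $A$ is a generator if and only if $P$ is a transition semigroup. By Lemmas~\ref{l.atoms} and~\ref{l.zeroone}, this happens if and only if $\kappa<1$, which is (LP5).
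\end{proof}

By Theorem~\ref{t.process}, it suffices to check (LP4) on sequences: if $u_n\in D(A)$, $|u_n|\le\varphi$ and $u_n-Au_n\to0$ locally uniformly, then $u_n\to0$ locally uniformly. In the absence of explosion, the statement simplifies further.

\begin{cor}\label{c.conservative}
\begin{enumerate}[\upshape(i)]
\item Conditions {\upshape(LP1)--(LP3)} and \eqref{eq.local} imply {\upshape(LP4)} and {\upshape(LP5)}.
\item Let $\one\in D(A)$ and $A\one=0$. Then $A$ generates a transition semigroup that has an associated process with compact containment if and only if $A$ is densely defined and dissipative, $1-A$ is surjective, and \eqref{eq.local} holds.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Since $\varphi\le1$, \eqref{eq.local} implies (LP4). It also implies Hypothesis~\ref{h.main} with $\psi=\one$ and $\cK=\cK_c$. So $A$ is a generator by Lemma~\ref{l.excessive} and Proposition~\ref{p.construct}, and (LP5) follows from Theorem~\ref{t.main}.

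(ii) A contraction on $C_b(E)$ that fixes $\one$ is positive. Hence, given (LP3), dissipativity is equivalent to (LP2). Moreover $\varphi=\one$ and $w_\lambda=0$.
\end{proof}

\begin{rem}
For compact $E$, \eqref{eq.local} with $L=E$ follows from dissipativity, and we recover the classical theorem for positive semigroups. In general, \eqref{eq.local} follows from a maximum principle with a Lyapunov function. Suppose that $V\colon E\to[1,\infty]$ has compact sublevel sets and is bounded on $K$. Suppose also that $Au(y)\le cV(y)$ whenever $u\in D(A)$, $c>0$ and $u-cV$ attains a positive maximum at $y$. Put $c=\eps/\sup_KV$ and $L=\{V\le1/c\}$, and let $\|u\|=1$. If $\sup(u-cV)>0$, the supremum is attained at some $y\in L$ and is at most $(u-Au)(y)$. Thus $u\le\|u-Au\|_L+\eps$ on $K$, and the same holds for $-u$.
\end{rem}

The last result of this section shows that compact containment is no restriction for differential and integro-differential operators whose domain contains the test functions.

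\begin{prop}\label{p.automatic}
Let $E$ be locally compact, and let $A$ generate a positive transition semigroup $T$. Assume that for every compact $L$ there is a compactly supported $\chi\in D(A)$ with $\one_L\le\chi\le\one$. Then every associated process has compact containment.
\end{prop}

\begin{proof}
Let $(L_j)$ be an increasing sequence of compact sets whose interiors cover $E$. Fix $x\in E$ and $t,\eps>0$. Paths are relatively compact on $[0,t]$ if $t<\zeta$, so $\Pb_x(\tau_{L_j}\le t<\zeta)<\eps$ for some $j$. Take $\chi$ for this $L_j$, with support $L'$, and choose $\delta=t/N$ with $N\in\N$ and $\delta\|A\chi\|\le\eps$. Put $\Pi=\prod_{k=0}^N\chi(X_{k\delta})$. The function
\[
 F(y)=\Ex_y[\one_{\{t<\zeta\}}-\Pi]=T(t)\one(y)-\big((\chi T(\delta))^N\chi\big)(y)
\]
is continuous and $F(x)<\eps$. Hence $F<\eps$ near $x$.

Let $\tau=\tau_{L'}$ and $\sigma=\delta\lceil\tau/\delta\rceil$. On $\{\tau\le t\}$ we have $\chi(X_\tau)=0$ and $\Pi\le\chi(X_\sigma)$. Optional stopping for the martingale $\chi(X_s)-\int_0^sA\chi(X_r)\,\ud r$ gives $\Ex_y[\chi(X_\sigma);\tau\le t]\le\delta\|A\chi\|$. Since $\Pi\le\one_{\{t<\zeta\}}$, we conclude that $\Pb_y(\tau\le t<\zeta)\le F(y)+\eps<2\eps$ for $y$ near $x$.

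By a covering argument, $\Pb_y(\tau_{L_j}\le t<\zeta)\to0$ as $j\to\infty$, locally uniformly in $y$, for every $t>0$. Multiplying by $e^{-t}$ and integrating, we obtain \eqref{eq.cc} by dominated convergence.
\end{proof}

\section{Operators without positivity}\label{s.signed}

Some transition semigroups have no associated process, for instance the heat semigroup restricted to $\R\setminus\{0\}$ \cite{bcr22}, and others are not positive. For these, a local estimate at high frequencies can replace (LP4) and (LP5). The proof is a local version of the contour argument used for differentiable semigroups \cite[Sect.~2.4]{pazy}.

\begin{thm}\label{t.signed}
Let $A$ be densely defined and dissipative, let $1-A$ be surjective, and let $(1-A)^{-1}$ be a kernel operator. Assume that for every compact $K$ there are a compact $L_0$ and a function $\gamma\in L^1(\R)$ such that
\begin{equation}\label{eq.high}
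 \|u\|_K\le\gamma(s)\|u\|
\end{equation}
whenever $s\in\R$ and $u\in D(A)+iD(A)$ satisfies $(1+is)u=Au$ on $L_0$. Then $A$ generates a transition semigroup.
\end{thm}

\begin{proof}
We verify \eqref{eq.tight} with $\psi=\one$. Fix a compact $K$. For compact $L\supseteq L_0$, put
\[
 \gamma_L(s)=\sup_{x\in K}|R(1+is)|(x,E\setminus L).
\]
Applying \eqref{eq.high} to $u=R(1+is)f$, where $f$ vanishes on $L$ and $\|f\|\le1$, gives $\gamma_L\le\gamma$. By tightness, there is an increasing sequence $(L_j)$ of such sets with $\gamma_{L_j}(s)\to0$ for all rational $s$. The $\gamma_L$ are $1$-Lipschitz by the resolvent identity, so the convergence holds for all $s$. By dominated convergence, $\int\gamma_{L_j}\to0$.

The resolvent is bounded and holomorphic on $\re\lambda\ge1$. For $\lambda>1$ and $n\ge2$, Cauchy's formula for its derivative of order $n-1$ therefore reads
\[
 R(\lambda)^n=\frac1{2\pi}\int_\R\frac{R(1+is)}{(\lambda-1-is)^n}\,\ud s .
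\]
Hence $|R(\lambda)^n|(x,E\setminus L_j)\le(\lambda-1)^{-n}\frac1{2\pi}\int\gamma_{L_j}$ for $x\in K$. Proposition~\ref{p.construct} completes the proof.
\end{proof}

\section{Counterexamples}\label{s.counter}

We begin by showing that (LP4) cannot be omitted from Theorem~\ref{t.main}.

\begin{example}
Let $E=(0,1)$ and $Au=u'$ on $D(A)=\{u\in C_b^1(0,1):u(0+)=u(1-)\}$. Then $R(\lambda)f(x)=\int_0^\infty e^{-\lambda t}f(\{x+t\})\,\ud t$, where $\{\cdot\}$ is the fractional part. This resolvent is strong Feller and $A\one=0$, and all conditions other than (LP4) hold. For $f(x)=x$, however, $R(\lambda)f(x)$ is the Laplace transform of a function with jumps. So $A$ is not a generator.
\end{example}

Next we show that (LP5) cannot be omitted; see \cite[Rem.~4.4]{bdgk} for a related first order example. Our example also explains why a condition of this kind must occur. By a theorem of Dorroh \cite{dorroh}, generators of strongly continuous contraction semigroups on $C_0(E)$ remain generators after multiplication by a function $m\in C_b(E)$ with $\inf m>0$. For transition semigroups this fails, even with $m$ arbitrarily close to $1$. Hence no list of conditions invariant under $A\mapsto mA$ can characterize their generators.

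\begin{example}\label{ex.time}
Let $E=(0,\infty)\times\R$, let $W$ be a Brownian motion, and let $g\in C_b(\R)$ with $\inf g>0$. For $(s,y)\in E$, put $I_r=\int_0^rg(y+W_q)\,\ud q$, and let $\rho$ be the inverse function of $I$. The time changed process
\[
 X_t=(s-\rho_t,\ y+W_{\rho_t}),\qquad t<\zeta=I_s,
\]
is Markov. Regarding $g$ as a function on $E$, its resolvent is
\[
 R_g(\lambda)f(s,y)=\Ex\int_0^se^{-\lambda I_r}(gf)(s-r,y+W_r)\,\ud r .
\]
This is a positive contractive resolvent on $C_b(E)$. It is injective by right continuity of the paths, so $R_g(\lambda)=(\lambda-B_g)^{-1}$ for an operator $B_g$. Formally, $B_1=\frac12\partial_y^2-\partial_s$.

We claim that $B_g=g^{-1}B_1$. The identity
\[
 e^{-\lambda I_r}-e^{-\lambda r}=\lambda\int_0^re^{-\lambda q}\big(1-g(y+W_q)\big)e^{-\lambda(I_r-I_q)}\,\ud q
\]
and the Markov property show that $u=R_g(\lambda)f$ solves $u=R_1(\lambda)(gf+\lambda(1-g)u)$. Thus $B_g\subseteq g^{-1}B_1$. Moreover, $1-g^{-1}B_1$ is injective: $gu=B_1u$ implies $u=R_1(c)((c-g)u)$ with $c=\sup g$, and hence $u=0$. The claim follows.

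For $g=1$ we have $\zeta=s$. With $L=[\eta,N]\times[-N,N]$, $\eta$ small and $N$ large, one obtains \eqref{eq.cc}. So $B_1$ satisfies (LP1)--(LP4) by Theorem~\ref{t.process}. Its resolvent is even strong Feller, being a convolution with an integrable function. But the lifetime is deterministic, so $B_1$ is not a generator.

Now let $g=1+\delta\tanh$ with $0<\delta<1$. On $[0,s]$ write $W_q=\beta_q+q\xi$, where the Gaussian variable $\xi=W_s/s$ is independent of the bridge $\beta$. For fixed $\beta$, the lifetime $I_s$ is strictly increasing in $\xi$, so its law has no atoms. For each path of $W$, both $\zeta$ and $(s-\rho_t,y+W_{\rho_t})$ are continuous in $(t,s,y)$. By dominated convergence, $\Ex[f(X_t);t<\zeta]$ is continuous in $(t,s,y)$ for $f\in C_b(E)$. Hence $g^{-1}B_1$ generates a positive transition semigroup.
\end{example}

Finally, in Corollary~\ref{c.conservative}(i) one cannot replace ``dispersive'' by ``dissipative''.

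\begin{example}
Let $\mathbb T=\R/2\pi\mathbb Z$. Let $E$ be the disjoint union of the compact space $F_0=(\N\cup\{\infty\})\times\mathbb T$ and of copies $F_1,F_2,\dots$ of $\mathbb T$. Write $u_n$ for the restriction of $u$ to $F_n$, $n\ge1$. Define $(Au)_n=u_n'$ and, on $F_0$,
\[
 Au(n,y)=\partial_yu(n,y)-u(n,y)+\cos(ny)\,u_n(0),
\]
where the last term is omitted for $n=\infty$. The domain consists of all $u\in C_b(E)$ that are $C^1$ on each circle and satisfy $Au\in C_b(E)$. It contains the smooth functions supported on one isolated circle, and the smooth functions on $F_0$ that do not depend on $n$. So it is dense.

The equation $\lambda u-Au=f$ has the unique solution $u_n(y)=\int_0^\infty e^{-\lambda t}f_n(y+t)\,\ud t$,
\[
 u(n,y)=\int_0^\infty e^{-(\lambda+1)t}\big(f(n,y+t)+\cos(n(y+t))\,u_n(0)\big)\,\ud t .
\]
The cosine term contributes at most $|u_n(0)|\min\{(\lambda+1)^{-1},n^{-1}\}$. It follows that $u$ is continuous and that $\lambda\|u\|\le\|f\|$. For $\lambda=1$ and $L=F_0\cup\dots\cup F_N$ it also follows that $\|u\|_L\le\|f\|_L+\|u\|/N$, which gives \eqref{eq.local}.

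Suppose that $A$ generates a transition semigroup $T$. Let $f=0$ on $F_0$ and $f_n(y)=\cos(ny)$. Comparing Laplace transforms, we find $T(t)f(\infty,0)=0$ and
\[
 T(t)f(n,0)=\int_0^te^{-s}\cos(ns)\cos(n(t-s))\,\ud s .
\]
For $t=2\pi$ this tends to $(1-e^{-2\pi})/2$ as $n\to\infty$. Thus $T(2\pi)f$ is discontinuous, a contradiction.
\end{example}

\section{Application: Realizations of elliptic operators}\label{s.application}

Let $\Omega\subseteq\R^d$ be open, fix $p\in(d,\infty)$, and consider
\[
 \cA u=\sum_{j,k=1}^da_{jk}\partial_j\partial_ku+\sum_{j=1}^db_j\partial_ju .
\]

\begin{hyp}\label{h.elliptic}
The $a_{jk}$ are continuous on $\Omega$, the matrix $(a_{jk}(x))$ is symmetric and positive definite for every $x$, and the $b_j$ are measurable and locally bounded.
\end{hyp}

A \emph{realization} of $\cA$ is an operator $A$ on $C_b(\Omega)$ with $D(A)\subseteq W^{2,p}_{\mathrm{loc}}(\Omega)$ and $Au=\cA u$ almost everywhere. It is \emph{bi-closed} if its graph is closed under locally uniform convergence of bounded sequences. The only regularity result we need is the interior $W^{2,p}$-estimate \cite[Thm.~9.11]{gt}.

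\begin{lem}\label{l.blowup}
Assume Hypothesis~\ref{h.elliptic}. Let $x_n\to x\in\Omega$, and let $\re\lambda_n\ge0$, $|\lambda_n|\to\infty$ and $r_n|\lambda_n|^{1/2}\to\infty$. Let $u_n$ be uniformly bounded complex functions in $W^{2,p}_{\mathrm{loc}}$ on balls $B(x_n,r_n)\subseteq\Omega$, with $\|\lambda_nu_n-\cA u_n\|_{L^\infty(B(x_n,r_n))}=o(|\lambda_n|)$. Then $u_n(x_n)\to0$.
\end{lem}

\begin{proof}
Put $v_n(z)=u_n(x_n+|\lambda_n|^{-1/2}z)$ and divide the equation by $|\lambda_n|$. The rescaled second order coefficients converge locally uniformly on $\R^d$ to $a_{jk}(x)$, and the rescaled drift converges to $0$. By the interior estimate, $(v_n)$ is eventually bounded in $W^{2,p}$ on each ball. So every subsequence has a further subsequence converging locally uniformly to a bounded solution $v$ of $\omega v=\sum a_{jk}(x)\partial_j\partial_kv$ on $\R^d$, where $|\omega|=1$ and $\re\omega\ge0$. The symbol $\omega+\sum a_{jk}(x)\xi_j\xi_k$ has modulus at least $1$. Taking Fourier transforms, we get $v=0$.
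\end{proof}

\begin{thm}\label{t.elliptic}
Assume Hypothesis~\ref{h.elliptic}. A realization $A$ of $\cA$ generates a transition semigroup on $C_b(\Omega)$ if and only if $A$ is bi-closed and dissipative and $1-A$ is surjective.
\end{thm}

\begin{proof}
The conditions are necessary; bi-closedness holds because the resolvent of a generator is a kernel operator. For sufficiency, we check the assumptions of Theorem~\ref{t.signed}.

Let $(f_n)$ be bounded and tend to $0$ locally uniformly. By the interior estimate, every subsequence of $(Rf_n)$ has a further subsequence that converges locally uniformly. By bi-closedness, its limit $u$ satisfies $Au=u$, so $u=0$. Thus $R$ is a kernel operator.

For $f\in C_c^\infty(\Omega)$, the functions $u_n=nR(n)f-f$ are uniformly bounded and satisfy $nu_n-\cA u_n=\cA f$. By Lemma~\ref{l.blowup}, $u_n\to0$ pointwise. So a measure that annihilates $D(A)$ also annihilates $C_c^\infty(\Omega)$, and $D(A)$ is dense.

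Let $K\subseteq\Omega$ be compact, and choose $\delta>0$ such that the closed $\delta$-neighbourhood $L_0$ of $K$ lies in $\Omega$. There is $N\in\N$ with the following property: if $|s|\ge N$, $r=N|s|^{-1/2}$ and $B(x,r)\subseteq L_0$, then every bounded solution of $(1+is)u=\cA u$ in $B(x,r)$ satisfies
\[
 |u(x)|\le\tfrac12\sup_{B(x,r)}|u| .
\]
Indeed, a sequence of counterexamples for $N=1,2,\dots$ would, after normalization and passage to a subsequence, contradict Lemma~\ref{l.blowup}. Apply this inequality on the successive $r$-neighbourhoods of $K$ inside $L_0$. We obtain \eqref{eq.high} with $\gamma(s)=2^{-\lfloor\delta|s|^{1/2}/N\rfloor}$ for $|s|\ge N$ and $\gamma(s)=1$ otherwise. This function is integrable.
\end{proof}

\begin{rem}
The minimal realization illustrates the weight in (LP4). Exhaust $\Omega$ by smooth bounded open sets $\Omega_n$, and let $R_n(\lambda)$ be the Dirichlet resolvents of $\cA$ on $\Omega_n$. As in \cite{mpw02}, they increase to the resolvent of a dispersive realization $A$, which is densely defined by the proof above. For $u\in D(A)$ and $f=u-Au$, the maximum principle on $\Omega_n$ gives
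\[
 |u-R_n(1)f|\le\|u/\varphi\|\,\big(\varphi-R_n(1)\one\big),\qquad|R_n(1)f|\le\|f\|_{\overline{\Omega_n}} .
\]
By Dini's theorem, (LP4) follows. The function $w_\lambda$ solves $\lambda w=\cA w$ and is bounded by $1$ in view of \eqref{eq.w}, so Lemma~\ref{l.blowup} gives (LP5). Theorem~\ref{t.main} thus yields both the semigroup and its process, whether or not the process explodes. For $\Omega=\R^d$, the semigroup was obtained by other means in \cite{mpw02,bdgk}.
\end{rem}

\end{document}
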